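\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\begin{document}

\title{How to certify the canonical commutation relation $[\hat x,\hat p]=i\hbar$ with two pointers at any measurement strength?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weak correlation measures the mean value of a commutator, and even a spin can imitate the mean value $i\hbar$. We propose an experiment with a pre-coupling, a mid-coupling and a post-coupling that tests the operator relation itself. For a canonical pair the pointer correlation is exactly $\hbar\sigma^2$, in every state, at every strength and without post-selection. We prove the converse for arbitrary self-adjoint observables. The excess noise $\nu$ around this correlation vanishes in one state if and only if the Weyl relation holds on the whole subspace generated by that state. If $\nu$ is small in all states, then, with an idle degree of freedom appended, the two couplings lie within $O(\nu^{1/4})$ in operator norm of those of an exact canonical pair. The exponent is optimal. The proof rests on a stable form of the Stone--von Neumann theorem, which allows the error in the commutator to be an arbitrary small operator. We also obtain a robust test in a single state and an asymptotically sharp dimension witness.
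\end{abstract}
\maketitle

\section{Certifying the canonical commutator $[\hat x,\hat p]=i\hbar$}

Weak measurement, introduced by Aharonov, Albert and Vaidman \cite{AAV}, gives access to products of observables that do not commute. Pan \cite{Pan} proposed to use it on the canonical commutation relation (CCR). In his scheme the system is selected three times, and $\hat x$ and $\hat p$ are weakly measured in between. To first order in the couplings, and for suitable selections, he predicted that two pointer shifts have the correlation $\hbar\sigma^2$, where $\sigma$ is the width of one pointer.

Commutators have been observed with photon addition and subtraction \cite{Zavatta}, with an imaginary weak value in a neutron interferometer \cite{Wagner}, and with intensity correlations \cite{Dang}. Jordan, Arvidsson-Shukur and Steinberg \cite{Jordan} showed how to obtain $\langle[\hat x,\hat p]\rangle$ in any state from Kirkwood--Dirac distributions. Loops of pulsed couplings have been proposed to measure a deformed commutator \cite{Pikovski} or an unknown central one \cite{Bose}. These works measure values that the CCR predicts, in chosen states or within an assumed model. To our knowledge, none shows that observables producing the data must be close to position and momentum. The gap is real, as the examples of Sec.~III show.

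In this article we prove such a converse. We first treat a single state. Our main result, Theorem~\ref{main} in Sec.~II, then turns the measured noise into an operator-norm distance from an exact canonical pair.

Let $A$ and $B$ be arbitrary self-adjoint operators on a separable Hilbert space $\HH$. We set $\hbar=1$ and write $U(s)=e^{isA}$ and $V(t)=e^{-itB}$. The pair is called \emph{canonical} if it obeys the CCR in Weyl's form,
\begin{equation}
U(s)V(t)=e^{ist}V(t)U(s)\qquad\text{for all } s,t\in\R. \label{weyl}
\end{equation}
By the Stone--von Neumann theorem \cite{vN}, a canonical pair is unitarily equivalent to $(\hat x\otimes1,\hat p\otimes1)$ on $L^2(\R)\otimes\mathcal M$ for some Hilbert space $\mathcal M$.

Our pointers are the Gaussians $\phi_R(x)=(2\pi R^2)^{-1/4}e^{-x^2/4R^2}$, which satisfy
\begin{equation}
\|\phi_R'\|=\frac1{2R},\qquad \|\phi_R(\cdot+t)-\phi_R\|\le\frac{|t|}{2R}. \label{shift}
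\end{equation}
One pointer has coordinate $s$ and state $\phi_\tau$. The other has coordinate $t$ and state $\phi_\sigma$. Small widths $\sigma,\tau$ give weak measurements and large widths give strong ones. We prepare a unit vector $\psi\in\HH$; mixed states are included by purification. We then apply three impulses: the pre-coupling $e^{-i\hat sA}$, the mid-coupling $e^{-i\hat tB}$ and the post-coupling $e^{+i\hat sA}$. We trust the pointers and this form of the impulses, and assume nothing else about $A$, $B$ or $\psi$. The final state is exactly
\begin{equation}
\Psi(s,t)=\phi_\tau(s)\phi_\sigma(t)\,e^{ist}\Lambda(s,t)\psi,\qquad
\Lambda(s,t)=e^{-ist}U(s)V(t)U(-s). \label{state}
\end{equation}

We read the commuting quantities $t$ and $y=-i\partial_s$, and keep every run. The \emph{excess noise} is
\begin{equation}
\nu(\psi)=\langle(y-t)^2\rangle-\frac1{4\tau^2},
\end{equation}
where $1/4\tau^2$ is the initial variance of $y$. Alternatively, we read $t$ and then test whether the $s$-pointer is in the state $e^{ist}\phi_\tau(s)$. We write $q(\psi)$ for the probability that this test fails. Below, $\E_s$ and $\E_t$ denote averages with the densities $\phi_\tau^2$ and $\phi_\sigma^2$.

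Coupling a probe before and after a process, with opposite signs, was used by Emori, Ozawa and Tomita \cite{Emori} to evaluate Ozawa's root-mean-square disturbance \cite{Ozawa}. Here the probe records the part of the disturbance of $A$ that the CCR does not explain.

To state the result we need the isometry performed by the mid-coupling, $W_\sigma:\HH\to L^2(\R;\HH)$, and two unitary groups on its target space:
\begin{equation}
\begin{gathered}
(W_\sigma\psi)(b)=\phi_\sigma(b)V(b)\psi,\\
(u(s)\chi)(b)=e^{-isb}U(s)\chi(b),\qquad (v(t)\chi)(b)=\chi(b+t).
\end{gathered} \label{W}
\end{equation}
Substitution gives $u(s)v(t)=e^{ist}v(t)u(s)$. Thus $(u,v)$ is exactly canonical, whatever $A$ and $B$ are.

\begin{theorem}[One state]\label{one}
Let $\sigma,\tau>0$ and let $\psi$ be a unit vector.

(a) We have $0\le q\le\tau^2\nu$. If $\nu$ is finite, then $|\langle ty\rangle-\sigma^2|\le\sigma\sqrt\nu$.

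(b) The following are equivalent: $\nu=0$; $q=0$; the pair $(A,B)$ is canonical on the smallest closed subspace that contains $\psi$ and is invariant under $U$ and $V$.

(c) For $|s|\le\tau$ and all $t$,
\begin{equation}
\|W_\sigma V(t)U(s)\psi-v(t)u(s)W_\sigma\psi\|\le\frac{|t|}{2\sigma}+\tau\sqrt{3\nu}. \label{robust}
\end{equation}
Moreover, there is a vector $\Theta$ with $\|\Theta\|^2=1-q$ such that, for all $t$,
\begin{equation}
\big(\E_s\|W_\sigma V(t)U(s)\psi-v(t)u(s)\Theta\|^2\big)^{1/2}\le\frac{|t|}{2\sigma}+\sqrt q. \label{robustq}
\end{equation}
\end{theorem}

\emph{Proof.} (a) By Eq.~\eqref{state}, $y-t$ acts as $-i\partial_s$ on $\phi_\tau\Lambda\psi$. Since $\|\Lambda\psi\|=1$, we have $\mathrm{Re}\langle\Lambda\psi|\partial_s\Lambda\psi\rangle=0$, and so
\[
\|\partial_s(\phi_\tau\Lambda\psi)\|^2=\phi_\tau'^2+\phi_\tau^2\|\partial_s\Lambda\psi\|^2 .
\]
Integrating this identity, and separately projecting Eq.~\eqref{state} on $e^{ist}\phi_\tau$, we obtain
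\begin{equation}
\nu=\E_t\E_s\|\partial_s\Lambda\psi\|^2,\qquad
q=1-\E_t\|\E_s\Lambda\psi\|^2=\E_t\E_s\|\Lambda\psi-\E_s\Lambda\psi\|^2. \label{exact}
\end{equation}
Derivatives are weak derivatives, and $\nu=\infty$ when the required square-integrable derivative does not exist. No domain assumption is therefore needed. The Gaussian Poincar\'e inequality $\E_s\|\chi-\E_s\chi\|^2\le\tau^2\E_s\|\chi'\|^2$ gives $q\le\tau^2\nu$. The last claim follows from $\langle t(y-t)\rangle=\E_t\E_s[t\langle\Lambda\psi|{-i}\partial_s\Lambda\psi\rangle]$ and the Cauchy--Schwarz inequality.

(b) If the pair is canonical on the subspace, then $\Lambda(s,t)\psi=V(t)\psi$, so $\nu=0$ and hence $q=0$. Conversely, let $q=0$. By Eq.~\eqref{exact} and continuity, $\Lambda(s,t)\psi$ is independent of $s$ and so equals $V(t)\psi$. This says that Eq.~\eqref{weyl} holds on $\psi$ for all $s,t$. Using it twice,
\[
V(t)U(a)V(b)\psi=e^{iab}V(t+b)U(a)\psi=e^{-iat}U(a)V(t+b)\psi .
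\]
Hence the closed span of the vectors $U(a)V(b)\psi$ is invariant under both groups, and Eq.~\eqref{weyl} holds on each of these vectors.

(c) Write $\Lambda(s,t)\psi-V(t)\psi=\int_0^s\partial_{s'}\Lambda(s',t)\psi\,ds'$. We have $\int_0^\tau\phi_\tau^{-2}=\sqrt{2\pi}\,\tau^2\int_0^1e^{x^2/2}dx<3\tau^2$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}
\E_t\|(\Lambda(s,t)-V(t))\psi\|^2\le3\tau^2\nu(\psi)\qquad(|s|\le\tau). \label{point}
\end{equation}
From Eqs.~\eqref{shift} and \eqref{W},
\begin{equation}
\|W_\sigma V(t)-v(t)W_\sigma\|\le\frac{|t|}{2\sigma},\qquad
(u(-s)W_\sigma U(s)\psi)(b)=\phi_\sigma(b)\Lambda(-s,b)\psi . \label{inter}
\end{equation}
The second relation and Eq.~\eqref{point} give $\|W_\sigma U(s)\psi-u(s)W_\sigma\psi\|\le\tau\sqrt{3\nu}$. With $\Theta(b)=\phi_\sigma(b)\E_s\Lambda(s,b)\psi$, the same relation and Eq.~\eqref{exact} give $\E_s\|W_\sigma U(s)\psi-u(s)\Theta\|^2=q$. The first relation and the triangle inequality now yield Eqs.~\eqref{robust} and \eqref{robustq}. \hfill$\square$

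Restoring $\hbar$, with the same impulses, our prediction for position and momentum is
\begin{equation}
\langle ty\rangle=\hbar\sigma^2,\qquad \langle(y-\hbar t)^2\rangle=\frac1{4\tau^2}. \label{predict}
\end{equation}
The first equation is the correlation sought in Ref.~\cite{Pan}, now exact for all states and strengths. The second is what forces the CCR. The bound \eqref{robustq} can be applied to finite data: $n$ independent runs without a failure give $q\le\ln(1/\beta)/n$ with confidence $1-\beta$.

\section{Measuring the distance to a canonical pair}

Theorem~\ref{one}(c) compares the system with a canonical pair on a larger space, in one state, and only for kicks $|t|\ll\sigma$. We now remove these restrictions when the noise is small in every state. Put $\nu_*=\sup_{\|\psi\|=1}\nu(\psi)$. We append an idle degree of freedom with Hilbert space $\ell^2$, on which the couplings act as the identity. It changes none of the statistics.

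\begin{theorem}[All states]\label{main}
Let $\sigma,\tau>0$ be arbitrary and suppose that $\sqrt{\nu_*}\le\sigma/5000$. Then there is a canonical pair $(X,P)$ on $\HH\otimes\ell^2$ such that, for all $|s|\le\tau$ and $|t|\le\sigma$,
\begin{equation}
\|e^{isA}\otimes1-e^{isX}\|,\ \ \|e^{-itB}\otimes1-e^{-itP}\|\ \le\ 270\,(\tau^2\nu_*)^{1/4}. \label{mainbound}
\end{equation}
For every $\sigma$ and $\tau$, the exponent $1/4$ cannot be increased.
\end{theorem}

The hypothesis asks that the excess noise be small compared with the signal $\sigma$, and it allows arbitrarily weak pointers. There is no energy cutoff. Because the hypothesis concerns all states, finitely many runs cannot establish it without a model of the device. Theorem~\ref{one} is the statement for such data. We have not optimized the constants.

In Appendix~A we show that the noise controls the Weyl defect
\begin{equation}
\omega(s,t)=\|U(s)V(t)-e^{ist}V(t)U(s)\|.
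\end{equation}
The bound \eqref{mainbound} then follows from a stable form of the Stone--von Neumann theorem, which we prove in Appendix~B.

\begin{theorem}[Stability of the CCR]\label{stab}
Let $0<\epsilon\le10^{-3}$ and $r\ge0$. Suppose that
\begin{equation}
\omega(s,t)\le\epsilon(|s|+r)(|t|+r)\qquad\text{for all }s,t. \label{hyp}
\end{equation}
Then there is a canonical pair $(X,P)$ on $\HH\otimes\ell^2$ such that, for all $s$,
\begin{equation}
\|e^{isA}\otimes1-e^{isX}\|,\ \ \|e^{isB}\otimes1-e^{isP}\|\ \le\ 60\sqrt\epsilon\,(|s|+r).
\end{equation}
\end{theorem}

The case $r=0$ concerns the observables themselves. Suppose that $\|[A,B]-i\|\le\epsilon$ in the integrated sense: $V(t)$ preserves the domain of $A$, and $\|V(t)^\dagger AV(t)-A-t\|\le\epsilon|t|$. Duhamel's formula gives Eq.~\eqref{hyp} with $r=0$. Two unitary groups that differ by at most $K|s|$ have generators with a common domain that differ by at most $K$ \cite{GS}. Hence
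\begin{equation}
\|A\otimes1-X\|\le60\sqrt\epsilon,\qquad\|B\otimes1-P\|\le60\sqrt\epsilon. \label{gen}
\end{equation}
As $\epsilon\to0$, the correction is far below the size of a Planck cell, uniformly over phase space.

The closest earlier results are those of Haagerup and R{\o}rdam \cite{HR}, Gao \cite{Gao}, and Gerhold and Shalit \cite{GS}. They compare two \emph{exact} relations with scalar commutators $i\theta$ and $i\theta'$ at infinite multiplicity. Ref.~\cite{GS} bounds the distance by $5|\theta-\theta'|^{1/2}/\sqrt2$. Theorem~\ref{stab} has a larger constant, but its error may be any small operator, commuting with neither $A$ nor $B$. The stability theorems for amenable groups \cite{Kazhdan,DOT} assume a defect that is small over the whole group. They do not apply here, since Eq.~\eqref{hyp} says nothing about large loops.

\section{Testing Pauli operators and a miscalibrated pair}

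We first explain why mean values are not enough. For bounded $A$ and $B$, Eq.~\eqref{state} shows that the mean of $y$ at given $t$ is the expectation of $V(t)^\dagger AV(t)-A$ in the state $U(-s)\psi$, averaged over $s$. Therefore
\begin{equation}
\lim_{\sigma,\tau\to0}\frac{\langle ty\rangle}{\sigma^2}=-i\langle[A,B]\rangle
=2\sum_f|\langle f|\psi\rangle|^2\,\mathrm{Im}(A_w^*B_w).
\end{equation}
Here $A_w=\langle f|A|\psi\rangle/\langle f|\psi\rangle$, likewise for $B_w$, and $\{f\}$ is an orthonormal basis with nonzero overlaps. This is the averaged weak correlation of Ref.~\cite{Pan}. The Pauli operators $A=\sigma_x/\sqrt2$ and $B=\sigma_y/\sqrt2$, in the spin-up state, give exactly the canonical value $1$.

Higher moments do not help. An oscillator truncated to $d$ levels reproduces the vacuum expectation of every product of fewer than $2d$ factors $\hat x$ and $\hat p$. Nor does a dense set of states help. On a ring, angle and angular momentum satisfy $[A,B]\psi=i\psi$ for all smooth $\psi$ vanishing near the cut. Our test detects all three examples in every state. Indeed, $A$ is bounded in each of them, so the pair is canonical on no nonzero subspace, and $q>0$ by Theorem~\ref{one}(b).

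For spins the failure can be quantified. Suppose that the spectrum of $A$ consists of $d$ points $a$, with spectral projections $Q_a$, and put $k(x)=e^{-\tau^2x^2/2}$. Then $\E_s\Lambda\psi=\sum_aQ_aV(t)k(a-A-t)\psi$. Using $\phi_\sigma^2\le(2\pi\sigma^2)^{-1/2}$ and $\int k^2=\sqrt\pi/\tau$ in Eq.~\eqref{exact}, we obtain the dimension witness
\begin{equation}
1-q\le\sum_a\E_t\|k(a-A-t)\psi\|^2\le\frac{d}{\sqrt2\,\sigma\tau}. \label{dim}
\end{equation}
The constant is sharp. On $\mathbb C^d$ take $A|j\rangle=jh|j\rangle$ for $0\le j<d$, with $h=\sqrt{\sigma/\tau}$, and take $\psi=|0\rangle$. Choose $B$ with $\|B\|\le\pi/h$ such that $V(h)$ is the cyclic shift. Then
\[
1-q=\sum_j\E_t\big[k(jh-t)^2|\langle j|V(t)|0\rangle|^2\big],\qquad
|\langle j|V(t)|0\rangle|\ge1-\pi|t-jh|/h .
\]
As $\sigma\tau\to\infty$ we have $1/\tau\ll h\ll\sigma$, so each of the $d$ terms is asymptotic to $1/(\sqrt2\,\sigma\tau)$.

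Finally, consider the miscalibrated pair $A=\hat x$, $B=(1+\epsilon)\hat p$, with small $\epsilon>0$. Here $\Lambda(s,t)=e^{i\epsilon st}V(t)$, so $\nu=\epsilon^2\sigma^2$ in every state and $\omega(s,t)\le\epsilon|s||t|$. This pair shows that our bounds are optimal in three respects.

\emph{The exponents.} Suppose that a canonical pair achieves the distance $\Delta$ on the left of Eq.~\eqref{mainbound}. Let $\lambda=(\pi/\epsilon\sigma\tau)^{1/2}\ge1$, and take $s=\lambda\tau$, $t=\lambda\sigma$. The group commutators of the two pairs are $e^{i(1+\epsilon)st}$ and $e^{ist}$, which differ by $2$. By the group law, each of their four factors differs by at most $(\lambda+1)\Delta\le2\lambda\Delta$. Hence
\begin{equation}
\Delta\ge\frac1{4\lambda}=\frac{(\tau^2\nu_*)^{1/4}}{4\sqrt\pi}.
\end{equation}
This proves the last sentence of Theorem~\ref{main}. The same argument with $s=t=\sqrt{\pi/\epsilon}$ shows that one of the two distances in Eq.~\eqref{gen} is at least $\sqrt{\epsilon/4\pi}$.

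\emph{The single-state bound.} Let $a^2=2\pi/(1+\epsilon)$, $\tau=a$ and $\sigma=\epsilon^{-1/2}$. For $|s|,|t|\le a$, the right side of Eq.~\eqref{robust} is at most $3.2\sqrt{\pi\epsilon}$. The operators $U(a)$ and $V(a)$ commute, and we may take a grid state $\psi$ \cite{GKP} that each of them moves by at most $\epsilon$. Suppose that some isometry $W'$ and some canonical pair achieve the error $\delta$ at $(s,t)=(a,0)$ and $(0,a)$. Call the two corresponding canonical unitaries $u'$ and $v'$. They move $W'\psi$ by at most $\delta'=\delta+\epsilon$. Taking the expectation of $[u'-1,v'-1]=(e^{ia^2}-1)v'u'$ in $W'\psi$ gives
\[
(1-2\delta')\sin\frac{\pi\epsilon}{1+\epsilon}\le\delta'^2 .
\]
Thus $\delta\ge(1-o(1))\sqrt{\pi\epsilon}$ as $\epsilon\to0$. In this regime no isometry improves on Eq.~\eqref{robust} by more than a constant factor.

\emph{The idle system.} For irrational $\epsilon$, the space $\ell^2$ in Eq.~\eqref{gen} cannot be replaced by any $\mathbb C^n$. On $L^2(\R)\otimes\mathbb C^n$, the $j$th min-max level of the form $\|A\chi\|^2+\|B\chi\|^2$ is asymptotic to $2(1+\epsilon)j/n$. For a canonical pair of multiplicity $m$ it is asymptotic to $2j/m$, or it is constant if $m=\infty$. A bounded perturbation of $A$ and $B$ changes the square roots of these levels by a bounded amount. It would therefore require $1+\epsilon=n/m$, which is impossible.

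\appendix
\section{From the excess noise to the Weyl defect}

Here we deduce Eq.~\eqref{mainbound} from Theorem~\ref{stab}. The case $\nu_*=0$ is covered by Theorem~\ref{one}(b), so let $\nu_*>0$.

For fixed $s$, the map $t\mapsto\Lambda(s,t)$ is a unitary group. The difference $N(t)=\Lambda(s,t)-V(t)$ has norm $\omega(s,t)$ and satisfies
\begin{equation}
N(t+b)=\Lambda(s,b)N(t)+N(b)V(t). \label{cocycle}
\end{equation}
For a unit vector $\psi$ it follows that
\[
\|N(t)\psi\|\le\|N(t+b)\psi\|+\|N(b)V(t)\psi\| .
\]
Let $|s|\le\tau$ and $|t|\le\sigma$. Take the $L^2$ norm in $b$ with the weight $\min\{\phi_\sigma(b)^2,\phi_\sigma(b+t)^2\}$. The mass of this weight is at least the probability that a standard normal variable exceeds $1/2$ in modulus, which is more than $0.6$. Apply Eq.~\eqref{point} to $\psi$ in the first term and to $V(t)\psi$ in the second. This gives $\sqrt{0.6}\,\|N(t)\psi\|\le2\tau\sqrt{3\nu_*}$, and hence
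\begin{equation}
\omega(s,t)\le5\tau\sqrt{\nu_*}\qquad(|s|\le\tau,\ |t|\le\sigma).
\end{equation}

By Eq.~\eqref{cocycle}, $\omega$ is subadditive in $t$. Exchanging the roles of the two groups shows that it is also subadditive in $s$. Therefore, for all $s$ and $t$,
\begin{equation}
\omega(s,t)\le\epsilon(|s|+\tau)(|t|+\sigma),\qquad\epsilon=5\sqrt{\nu_*}/\sigma\le10^{-3}.
\end{equation}
The rescaled pair $(\sqrt{\tau/\sigma}\,A,\sqrt{\sigma/\tau}\,B)$ thus satisfies Eq.~\eqref{hyp} with $r=\sqrt{\sigma\tau}$. Apply Theorem~\ref{stab} with parameters of modulus at most $r$, and undo the rescaling. The resulting bound is $120\sqrt{\epsilon\sigma\tau}=120\sqrt5\,(\tau^2\nu_*)^{1/4}$, which implies Eq.~\eqref{mainbound}. \hfill$\square$

\section{The stability of the Weyl relation}

We prove Theorem~\ref{stab} in three steps. The first embeds the given pair approximately into a canonical one, by averaging in the manner of Gowers and Hatami \cite{GH}. The second constructs an embedding in the opposite direction, and is the main new step. The third combines the two embeddings into a unitary. That principle is used in Refs.~\cite{GPSS,GS}, and is a form of the Pe{\l}czy\'nski decomposition method.

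If $r\sqrt\epsilon\ge1/30$, the claimed bound is at least $2$ and any canonical pair will do. We therefore assume $r\sqrt\epsilon<1/30$, and put
\begin{equation}
\gamma=\tfrac34\sqrt\epsilon,\qquad\kappa=\gamma(1+r)\le\tfrac1{20}.
\end{equation}

Let $T$ be a bounded operator from a space carrying groups $(U,V)$ to a space carrying groups $(U',V')$. Its \emph{mismatch} is
\begin{equation}
\mu(T)=\sup_{s\ne0}\frac{\max\{\|TU(s)-U'(s)T\|,\ \|TV(s)-V'(s)T\|\}}{|s|+r}.
\end{equation}
This is a seminorm with $\mu(T^\dagger)=\mu(T)$ and $\mu(ST)\le\|S\|\mu(T)+\mu(S)\|T\|$. It does not change when we tensor with an idle system. If $T$ is an isometry and $F=TT^\dagger$, then
\begin{equation}
\mu(F)\le\mu(T). \label{proj}
\end{equation}
Indeed, $[F,U'(s)]$ has only two off-diagonal blocks. Their norms are $\|(1-F)U'(\pm s)T\|=\|(1-F)(U'(\pm s)T-TU(\pm s))\|$, and the same holds for $V'$.

\emph{Step 1: the forward embedding.} Take $W=W_R$ in Eq.~\eqref{W}, with $R=(2\epsilon)^{-1/2}$. By Eqs.~\eqref{inter} and \eqref{hyp},
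\[
\|WV(t)-v(t)W\|\le\frac{|t|}{2R},\qquad
\|WU(s)-u(s)W\|\le\epsilon(R+r)(|s|+r).
\]
Hence $\mu(W)\le\sqrt{\epsilon/2}+\epsilon r\le\gamma$. By the Stone--von Neumann theorem we identify the target of $W$ with $\mathcal K=L^2(\R)\otimes\mathcal M$, where $\mathcal M$ is separable and $(u,v)$ is generated by $(\hat x,\hat p)$. The projection $F=WW^\dagger$ on $\mathcal K$ has $\mu(F)\le\gamma$.

\emph{Step 2: the reverse embedding.} We first show that $F$ is present at every point of phase space. For $z=(a,b)\in\R^2$, let $D_z=e^{i(b\hat x-a\hat p)}$, let $|z\rangle=D_z|0\rangle$ be the coherent state, and put $\Pi_z=|z\rangle\langle z|$. Since $D_z$ equals $u(b)v(a)$ up to a phase,
\begin{equation}
\|[F,D_z]\|\le\gamma(|a|+|b|+2r). \label{FD}
\end{equation}
Define the operators $F(z)=\langle z|F|z\rangle$ on $\mathcal M$. They satisfy $0\le F(z)\le1$ and are norm continuous in $z$. We use two standard Gaussian identities \cite{vN,Folland}:
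\begin{align}
\Pi_0&=\int e^{-|w|^2/4}D_w\,\frac{d^2w}{2\pi}, \label{vac}\\
\widetilde F:=\int\Pi_w\otimes F(w)\,\frac{d^2w}{2\pi}&=\int e^{-|w|^2/2}D_wFD_w^\dagger\,\frac{d^2w}{2\pi}. \label{ber}
\end{align}
To check the second, note that both sides, regarded as normal maps of $F$, multiply each Weyl operator $D_z$ by $e^{-|z|^2/2}$.

Conjugating Eq.~\eqref{vac} by $D_z$ only inserts phases in the integrand. Thus Eq.~\eqref{FD} gives $\|[F,\Pi_z]\|\le\gamma(8/\sqrt\pi+4r)\le5\kappa$. We also have $F(z)-F(z)^2=\langle z|F(1-\Pi_z)F|z\rangle$. Together with Eqs.~\eqref{FD} and \eqref{ber}, this yields
\begin{align}
\|F(z)-F(z)^2\|&\le25\kappa^2\le\tfrac1{16}, \label{e1}\\
\|\widetilde F-F\|&\le2\kappa, \label{e2}\\
\|F(w)-F(z)\|&\le\sqrt2\,\gamma|w-z|+2\kappa. \label{e3}
\end{align}
The number $\|F(z)\|$ lies in the spectrum of $F(z)$. By Eq.~\eqref{e1}, it is either below $0.07$ or above $0.93$. By Eq.~\eqref{e2}, $\sup_z\|F(z)\|\ge\|\widetilde F\|\ge0.9$. Since the plane is connected, $\|F(z)\|>0.93$ for \emph{every} $z$.

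Fix a dense sequence of unit vectors in $\mathcal M$. Let $e(z)$ be its first member with $\langle e(z)|F(z)|e(z)\rangle>0.93$. This choice is Borel measurable. For $\xi\in L^2(\R)$, Eqs.~\eqref{e2} and \eqref{e3} give
\begin{equation}
\langle\xi\otimes e(z)|F|\xi\otimes e(z)\rangle\ge(0.93-4\kappa)\|\xi\|^2-\sqrt2\,\gamma\int|w-z|\,|\langle w|\xi\rangle|^2\frac{d^2w}{2\pi}. \label{local}
\end{equation}

Next we locate a canonical particle by weak measurements of $\hat p$ and $\hat x$, and attach the vector $e(z)$ that belongs to the outcome. Put $L=1/(10\gamma)>4$, and define
\begin{equation}
T_z=\phi_L(\hat x-a)\,\phi_L(\hat p-b),\qquad(J\chi)(z)=T_z\chi\otimes e(z).
\end{equation}
Since $\int T_z^\dagger T_z\,d^2z=1$, the map $J:L^2(\R)\to L^2(\R^2;\mathcal K)$ is an isometry. The groups act on its target pointwise in $z$, so no regularity of $e(z)$ is needed. Commuting $u(s)$ or $v(s)$ through $T_z$ shifts the argument of one Gaussian by $s$. Equation~\eqref{shift} then gives
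\begin{equation}
\mu(J)\le\frac1{2L}=5\gamma.
\end{equation}

For a unit vector $\chi$ we have
\[
\int\|(\hat x-a)T_z\chi\|^2d^2z=L^2,\qquad\int\|(\hat p-b)T_z\chi\|^2d^2z=L^2+\frac1{4L^2}.
\]
In the second integral the cross term vanishes because $\int\phi_L\phi_L'=0$. Passing to the coherent-state distribution adds $1/2$ to each second moment. Hence $|w-z|^2$ has mean $2L^2+1+1/(4L^2)$ under the probability measure $|\langle w|T_z\chi\rangle|^2d^2z\,d^2w/2\pi$. Insert $\xi=T_z\chi$ in Eq.~\eqref{local}, integrate over $z$, and use the Cauchy--Schwarz inequality. We find
\begin{equation}
G:=J^\dagger FJ\ \ge\ 0.73-\sqrt2\,\gamma\Big(2L^2+1+\frac1{4L^2}\Big)^{1/2}\ \ge\ 0.73-0.21\ >\ \frac12 .
\end{equation}

Let $Z_0=W^\dagger J$, with $W^\dagger$ acting pointwise in $z$. This contraction maps $L^2(\R)$ into $L^2(\R^2;\HH)\cong\HH\otimes\ell^2$, and $Z_0^\dagger Z_0=G$. We have $\mu(Z_0)\le6\gamma$ and $\mu(G)\le12\gamma$. The power series of $(1-x)^{-1/2}$ has positive coefficients, and its derivative at $x=1/2$ is $\sqrt2$. Applying it to $1-G$ gives $\mu(G^{-1/2})\le\sqrt2\,\mu(G)$. Therefore $Z=Z_0G^{-1/2}$ is an isometry with
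\begin{equation}
\mu(Z)\le12\sqrt2\,\gamma+6\sqrt2\,\gamma=18\sqrt2\,\gamma .
\end{equation}

\emph{Step 3: from two embeddings to a unitary.} Let $\mathcal A$ be the space $\HH\otimes\ell^2$ with the given pair. Let $\mathcal S$ be the space $L^2(\R)\otimes\ell^2$ with the pair $(\hat x,\hat p)$. Each is exactly equivalent to a countable direct sum of copies of itself. After tensoring with $\ell^2$, we thus have isometries $W:\mathcal A\to\mathcal S$ and $Z:\mathcal S\to\mathcal A$ with the same mismatches as above. With $F=WW^\dagger$, define
\begin{equation}
\Gamma_W(\psi;\eta_1,\eta_2,\dots)=\big(W\psi+(1-F)\eta_1,\ F\eta_1+(1-F)\eta_2,\ F\eta_2+(1-F)\eta_3,\ \dots\big).
\end{equation}
This map preserves the norm and is onto. It is therefore a unitary from $\mathcal A\oplus\mathcal S^{\oplus\infty}$ to $\mathcal S^{\oplus\infty}$, that is, from $\mathcal A\oplus\mathcal S$ to $\mathcal S$. By Eq.~\eqref{proj}, $\mu(\Gamma_W)\le\mu(W)+2\mu(F)\le3\mu(W)$.

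The same construction gives a unitary $\Gamma_Z:\mathcal S\oplus\mathcal A\to\mathcal A$ with $\mu(\Gamma_Z)\le3\mu(Z)$. Identifying the two direct sums, we obtain a unitary $Y=\Gamma_W\Gamma_Z^\dagger:\mathcal A\to\mathcal S$ with
\begin{equation}
\mu(Y)\le3(1+18\sqrt2)\,\gamma<60\sqrt\epsilon .
\end{equation}
The pair $X=Y^\dagger(\hat x\otimes1)Y$, $P=Y^\dagger(\hat p\otimes1)Y$ is canonical on $\HH\otimes\ell^2$. By the definition of $\mu$, it satisfies the bounds of Theorem~\ref{stab}. \hfill$\square$

\end{document}
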